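\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{The onset of order in zero-temperature Glauber dynamics on high-dimensional graphs}
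\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60K35, 60C05, 82C20}

\begin{document}

\begin{abstract}
In zero-temperature Glauber dynamics each vertex of a graph has a spin $\pm1$, and adopts the majority spin of its neighbours whenever its Poisson clock rings. Suppose the initial spins are independent and positive with probability $\frac12+\eps$. On high-dimensional graphs of degree $D$, comparison with majority bootstrap percolation shows that the positive spins win when $\eps\gg\sqrt{(\log D)/D}$, and this comparison cannot reach smaller scales. We determine the scale on which the bias actually begins to act. On every vertex-transitive graph with bounded backwards expansion, and for every small $t>0$, the least bias that controls the local majorities at time $t$ is $\exp(-\Theta(t\sqrt D))$. We deduce that a bias of $e^{-c\sqrt D}$ leads to consensus on hypercubes, tori, odd graphs and many other graphs. We also deduce that the fixation threshold of $\ZZ^d$, which is conjectured to equal $\frac12$, is at most $\frac12+e^{-c\sqrt d}$ for large $d$. This improves Morris's bound $\frac12+O(\sqrt{(\log d)/d})$.
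\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

In majority bootstrap percolation a vertex becomes infected, for ever, as soon as at least half of its neighbours are infected. Bootstrap processes were introduced by Chalupa, Leath and Reich \cite{CLR} as simple models of magnets. A principal reason for studying the majority rule is that it bounds the behaviour of the Ising model after a quench to zero temperature.

That model is the following. Each vertex $x$ of a graph $G$ has a spin $\sigma_t(x)\in\{-1,+1\}$ and an independent Poisson clock of rate one. When the clock at $x$ rings, $x$ takes the sign of its \emph{field}
\[
h_t(x):=\sum_{w\in N(x)}\sigma_t(w),
\]
and tosses a fair coin if the field is zero. The initial spins are independent, each equal to $+1$ with probability $p=\frac12+\eps$, and we call $\eps$ the \emph{bias}. This process is \emph{zero-temperature Glauber dynamics}. The basic question is how small a bias it can detect. Let $p_c(\ZZ^d)$ be the infimum of those $p$ for which almost surely every spin of $\ZZ^d$ is eventually always $+1$. It is a folklore conjecture that $p_c(\ZZ^d)=\frac12$ for all $d\ge2$; see \cite{Morris}. Fontes, Schonmann and Sidoravicius \cite{FSS} proved that $p_c(\ZZ^d)<1$.

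The negative spins always lie in the set that majority bootstrap percolation would infect, starting from the initially negative vertices. So one wants to know when this set is small. Balogh, Bollob\'as and Morris \cite{BBM} answered this for the hypercube. Collares, Erde, Geisler and Kang \cite{CEGK} showed that the answer is universal in a class $\cH(K)$ of high-dimensional geometric graphs; see also \cite{CEGK2}, and \cite{KP} for very large tori.

\begin{theorem}[{\cite[Corollary 1.5]{CEGK}}]\label{t:CEGK}
Fix $K$. The critical probability for majority bootstrap percolation on a $D$-regular graph in $\cH(K)$ is $\frac12-\bigl(\frac12+o(1)\bigr)\sqrt{(\log D)/D}$ as $D\to\infty$.
\end{theorem}

Morris combined the methods of \cite{BBM} and \cite{FSS} to prove the following, which to our knowledge is the best published bound.

\begin{theorem}[\cite{Morris}]\label{t:Morris}
$p_c(\ZZ^d)\le\frac12+10^5\sqrt{(\log d)/d}$.
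\end{theorem}

Theorem~\ref{t:CEGK} also marks the limit of this approach. If $\eps\le\frac13\sqrt{(\log D)/D}$, then with high probability there is a sequence of updates and coin tosses that makes every spin negative. To go further one must use the fact that the updates come in a random order.

On regular trees, Howard \cite{Howard} showed that the threshold exceeds $\frac12$ for degree three, and Caputo and Martinelli \cite{CM} showed that it tends to $\frac12$ as the degree grows. For synchronous updates on trees, Kanoria and Montanari \cite{KM} proved that the critical bias decays faster than any power of the degree. Their cavity method relies on the absence of cycles. For recent work on synchronous updates in random graphs see \cite{GoelSah}, and for positive temperatures see \cite{GS}.

\subsection{Main results}

Let $\cG(K)$ be the class of finite connected vertex-transitive graphs with \emph{$K$-bounded backwards expansion}: a vertex at distance $\ell\ge1$ from $x$ has at most $K\ell$ neighbours within distance $\ell$ of $x$. This is Property (P2) of \cite{CEGK}, and we need none of the other five properties that define $\cH(K)$. Examples are listed in Section~\ref{s:examples}.

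Our main theorem locates the bias at which order sets in, up to a constant factor in the exponent.

\begin{theorem}\label{t:onset}
For every $K\in\mathbb N$ there are $t_*,c,C>0$ such that the following holds. Let $(G_n)$ be a sequence of graphs in $\cG(K)$ with degrees $D=D(n)\to\infty$, let $x\in V(G_n)$, and let $p=\frac12+\eps$ with $\eps=\eps(n)\ge0$. Then for every fixed $t\in(0,t_*]$,
\[
\lim_{n\to\infty}\PP[h_t(x)>0]=
\begin{cases}
\frac12&\text{if }\eps\le e^{-Ct\sqrt D},\\[1ex]
1&\text{if }\eps\ge e^{-ct\sqrt D}.
\end{cases}
\]
\end{theorem}

We call the two cases the \emph{$0$-statement} and the \emph{$1$-statement}. Once order has set in, it leads quickly to consensus.

\begin{theorem}\label{t:consensus}
For every $K\in\mathbb N$ there is a $c>0$ such that the following holds for every $G\in\cG(K)$ of sufficiently large degree $D$. If $p\ge\frac12+e^{-c\sqrt D}$ and $D^2\le T\le e^{cD}$, then
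\[
\PP[\sigma_T\not\equiv+1]\le|V(G)|\,e^{-T/(2D)}.
\]
\end{theorem}

In particular, on every vertex-transitive graph in $\cH(K)$ all spins are positive by time $3KD^2$ with high probability. On the infinite lattice we obtain the following.

\begin{theorem}\label{t:lattice}
There is a $c>0$ such that $p_c(\ZZ^d)\le\frac12+e^{-c\sqrt d}$ for all sufficiently large $d$.
\end{theorem}

The conjecture that $p_c(\ZZ^d)=\frac12$ remains open. The $0$-statement shows that $\sqrt d$ is the true exponent for the first phase of the dynamics.

\subsection{Proof techniques}

Couple the biased process with the unbiased one. A vertex at which they disagree passes the disagreement to a neighbour that updates while its field is essentially tied. About $\sqrt D$ neighbours should be tied at any moment, so disagreements should multiply at rate $\sqrt D$. The difficulty is that disagreements are extremely rare, and might occur only in atypical surroundings. We therefore need large deviation estimates for the fields around a vertex, at times when the spins already depend on one another in a complicated way. Lemma~\ref{l:regular} supplies them. It says that the empirical distribution of the fields on $N(x)$ is as concentrated as if they were independent.

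To prove that lemma we bound the effect of a single vertex by a sum over paths of ties, in the spirit of disagreement and information percolation \cite{vdB,LS}. If a constant fraction of the neighbours of a vertex are ready to flip, then the clock rings in an interval of length $u$ make a tie at the end of the interval unlikely: it has probability $O((Du)^{-1/2})$. This is a Poisson version of the Littlewood--Offord bound of Erd\H os \cite{Erdos}. These estimates multiply along a path. The product is far too large to control the total effect of a vertex, but it is just small enough to control the effect in $\ell^2$, which is what concentration requires. Concentration in turn shows that many vertices are ready to flip, and an induction on time closes the argument.

The paper is organised as follows. Section~\ref{s:prelim} contains the probabilistic tools, and Section~\ref{s:structure} the geometric ones. We prove the $1$-statement in Section~\ref{s:one} and the $0$-statement in Section~\ref{s:zero}, deferring the proof of Lemma~\ref{l:regular} to Section~\ref{s:regular}. Theorems~\ref{t:consensus} and~\ref{t:lattice} are proved in Section~\ref{s:consensus}. We end with examples in Section~\ref{s:examples} and open questions in Section~\ref{s:discussion}.

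\section{Preliminaries}\label{s:prelim}

Until Section~\ref{s:lattice}, $G\in\cG(K)$ has vertex set $V$ and degree $D$, which is sufficiently large. The letters $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line. We write $B(x,\ell)$ for the ball of radius $\ell$ about $x$, write $x\sim y$ for adjacency, and set $\sgn 0=0$.

\subsection{Probabilistic tools}

We use Freedman's inequality \cite{Freedman} in its continuous-time form \cite{vdG}.

\begin{lemma}\label{l:Freedman}
Let $M$ be a c\`adl\`ag martingale started at $0$, with jumps of size at most $b$ and predictable quadratic variation $\langle M\rangle$. For $\xi,v>0$,
\[
\PP[M_t\ge\xi\text{ and }\langle M\rangle_t\le v\text{ for some }t]\le\exp\Bigl(-\frac{\xi^2}{2(v+b\xi)}\Bigr).
\]
\end{lemma}

Let $\Pi$ be a Poisson process with finite diffuse intensity $\mu$. The \emph{Mecke equation} \cite[Chapter 4]{LPbook} states that the expected sum of $f(z_1,\dots,z_k,\Pi)$ over $k$-tuples of distinct points of $\Pi$ is $\int\EE f(z_1,\dots,z_k,\Pi+\sum_i\delta_{z_i})\,d\mu^k$. Suppose the points carry times, generating a filtration $(\cF_s)$, and let $F(\Pi)$ be bounded. When a point $z$ arrives at time $s$, the martingale $\EE[F\mid\cF_s]$ jumps by
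\begin{equation}\label{e:jump}
\Delta_z=\EE[F(\Pi+\delta_z)-F(\Pi)\mid\cF_{s-}],
\end{equation}
and its predictable quadratic variation is the integral of $\Delta_z^2\,d\mu$ up to the current time \cite{LP}.

\begin{lemma}\label{l:LO}
Suppose that the real function $H(\Pi)$ does not decrease when a point of a set $\Lambda$ is added to $\Pi$. Let $\cA$ be an event on which $\mu\{z\in\Lambda:H(\Pi+\delta_z)>H(\Pi)\}\ge\alpha\mu(\Lambda)$. Then for every $a$,
\[
\PP[\{H=a\}\cap\cA]\le\frac1\alpha\sqrt{\frac{\PP[H\le a]\,\PP[H>a]}{\mu(\Lambda)}}\le\frac1{2\alpha\sqrt{\mu(\Lambda)}}.
\]
\end{lemma}
\begin{proof}
Let $f=\one\{H>a\}$. By the Mecke equation,
\[
\alpha\mu(\Lambda)\,\PP[\{H=a\}\cap\cA]\le\int_\Lambda\EE[f(\Pi+\delta_z)-f(\Pi)]\,d\mu=\operatorname{Cov}(f,\Pi(\Lambda)).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A monotone construction}

We build the dynamics from independent Poisson processes of \emph{marks} at each vertex. \emph{Seeds} arrive during $[-1,0]$ at rate $-\log(1-p)$, and $\sigma_0(x)=+1$ exactly when $x$ has a seed. \emph{Up-marks} and \emph{down-marks} arrive during $(0,\infty)$, each at rate one, and each carries an independent uniform coin $\zeta\in\{-\frac12,\frac12\}$. An up-mark at $x$ replaces its spin by $\max\{\sigma(x),\sgn(h(x)+\zeta)\}$, and a down-mark replaces it by the corresponding minimum. This gives the correct flip rates. The construction preserves the order between configurations, and adding a seed or an up-mark can only increase spins. Let $\cF_t$ be generated by the marks up to time $t$.

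To \emph{pin} a vertex is to hold its spin fixed and ignore its marks. We write $\sigma^W$ for the process in which the set $W$ is pinned to $-1$ from time $0$, and $h^W$ for its field.

Put $\Sigma_t(x):=\sum_{w\sim x}\sgn h_t(w)$. Then
\[
M_t(x):=h_t(x)-h_0(x)-\int_0^t(\Sigma_r(x)-h_r(x))\,dr
\]
is a martingale with jumps $\pm2$. Its quadratic variation $\langle M(x)\rangle$ grows at four times the total flip rate of the neighbours of $x$, and so at rate at most $4D$. For $s\le t$,
\begin{equation}\label{e:field}
h_t(x)=e^{-(t-s)}h_s(x)+\int_s^te^{-(t-r)}\Sigma_r(x)\,dr+\int_s^te^{-(t-r)}\,dM_r(x).
\end{equation}

Fix a linear order $\prec$ on $V$. Given two processes $\sigma\le\sigma'$ and an edge $xy$, define the \emph{hybrid field}
\[
H_t(x,y):=\sum_{z\sim x,\ z\prec y}\sigma'_t(z)+\sum_{z\sim x,\ z\succeq y}\sigma_t(z).
\]
It lies between $h_t(x)$ and $h'_t(x)$ and has the parity of $D$. Switching the neighbours of $x$ from $\sigma$ to $\sigma'$ one at a time shows that
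\begin{equation}\label{e:hybrid}
h_t(x)<a\le h'_t(x)\ \Longrightarrow\ \text{some }y\sim x\text{ has }\sigma_t(y)<\sigma'_t(y)\text{ and }a-2\le H_t(x,y)<a.
\end{equation}

\begin{lemma}\label{l:static}
Let $p\in[\frac12,\frac35]$ and $t\le\frac1{100}$. Let $\sigma\le\sigma'$ be built from the same marks, with all pinned vertices lying in a fixed set of size at most $D/25$. Then $\PP[H_t(x,y)=a]\le C/\sqrt D$ for every $a$. In particular $\PP[h_t(x)=a]\le C/\sqrt D$.
\end{lemma}
\begin{proof}
A vertex has no mark in $[-1,t]$ with probability at least $0.39$. So with probability $1-e^{-cD}$ at least $D/4$ unpinned neighbours of $x$ have no such mark. Adding a seed at any of them increases $H_t(x,y)$. Apply Lemma~\ref{l:LO}, with $\Lambda$ the set of possible seeds on $N(x)$.
\end{proof}

Finally, a \emph{chain} of length $k$ from $z$ is a walk $z=x_1,\dots,x_k$ together with marks on its vertices at strictly decreasing positive times. By the Mecke equation,
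\begin{equation}\label{e:chain}
\PP[\text{there is a chain of length }k\text{ from }z\text{ in }(0,t]]\le(2eDt/k)^k.
\end{equation}
This event is determined by the marks in $B(z,k-1)$. When it fails, those marks also determine the spin of $z$ up to time $t$.

\section{Walks in graphs with bounded backwards expansion}\label{s:structure}

Let $A$ be the adjacency matrix of $G$, and let $P=A/D$ be the transition matrix of simple random walk. Bounded backwards expansion shows at once that two distinct vertices have at most $2K$ common neighbours. Our only other use of it is the following lemma.

\begin{lemma}\label{l:walks}
Let $v,y\in V$, let $k\ge1$ and $\rho\ge0$ be integers, and let $0\le j\le(k+\dist(v,y)-\rho)/2$. Then
\begin{equation}\label{e:walk}
P^k(v,B(y,\rho))\le2^k\bigl(K(k+\rho)/D\bigr)^j.
\end{equation}
Consequently there is a $C_1=C_1(K)$ such that, for all $k\ge1$,
\begin{equation}\label{e:walknorms}
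\max_{v\ne y}A^{k+1}(v,y)\le(C_1kD)^{k/2}\qquad\text{and}\qquad\sum_vA^{k+1}(v,y)^2\le D(C_1kD)^k.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $K(k+\rho)<D$. A walk of length $k$ from $v$ to $B(y,\rho)$ stays in $B(y,k+\rho)$, and at least $j$ of its steps fail to increase the distance from $y$. Each such step has conditional probability at most $K(k+\rho)/D$, and there are at most $2^k$ choices for their positions. This proves \eqref{e:walk}. Taking $\rho=0$ gives $A^{k+1}(v,y)\le2^{k+1}D^{k/2}(K(k+1))^{k/2+1}$ for $v\ne y$, and $A^{2k+2}(y,y)\le(8K(k+1)D)^{k+1}$. These imply \eqref{e:walknorms}.
\end{proof}

\section{Proof of the 1-statement of Theorem~\ref{t:onset}}\label{s:one}

Both halves of the theorem rest on the next lemma, which is proved in Section~\ref{s:regular}. Set $\alpha:=1/25$ and
\[
F_t(x,a):=|\{w\sim x:h_t(w)\ge a\}|.
\]

\begin{lemma}\label{l:regular}
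There is a $\tau=\tau(K)\in(0,\frac1{100}]$ such that the following hold for all $p\in[\frac12,\frac35]$ and $x\in V$.
\begin{enumerate}[$(i)$]
\item Let $\cA(x)$ be the event that, for every $s\in(0,\tau]$, at least $\alpha D$ neighbours $w$ of $x$ have no mark in $[-1,\tau]$ and satisfy $h_s(w)>0$. Then $\PP[\cA(x)]\ge1-e^{-cD}$.
\item For all $t\in[0,\tau]$, $a\in\mathbb R$ and $\xi\ge0$,
\[
\PP\bigl[|F_t(x,a)-\EE F_t(x,a)|\ge\xi\bigr]\le Ce^{-c\xi^2/D}.
\]
\end{enumerate}
\end{lemma}

By transitivity, $\EE F_t(x,a)=D\,\PP[h_t(x)\ge a]$. Since $\Sigma_t(x)=F_t(x,0)+F_t(x,1)-D$, the bound in $(ii)$ also holds for $\Sigma_t(x)$. Then \eqref{e:field} with $s=0$ and the triangle inequality in $L^2$ give
\begin{equation}\label{e:variance}
\operatorname{Var}h_t(x)\le CD\qquad(t\le\tau).
\end{equation}

In this section and the next, $\sigma$ is the process with $p=\frac12$ and $\sigma'$ is the process with $p=\frac12+\eps$. By monotonicity we may assume that $\eps\le\frac1{10}$. The two use the same marks, except that $\sigma'$ has extra seeds, so $\sigma\le\sigma'$. Let $\cD_t$ be the set of vertices at which they disagree, and define
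\[
m(t):=\PP[x\in\cD_t],\quad\theta(t):=\tfrac12\EE[\sgn h'_t(x)-\sgn h_t(x)],\quad\psi(t):=\PP[h_t(x)\le0<h'_t(x)].
\]
The law of $\sigma$ is invariant under reversing all spins. Hence $\EE\Sigma_t(x)=0$ and $\EE\sigma'_t(x)=2m(t)$. Moreover
\begin{equation}\label{e:ode}
m(0)=\eps,\qquad\frac{dm}{dt}=\theta-m,\qquad\theta\ge\frac\psi2.
\end{equation}

We first show that a field which starts near zero visits each nearby value for as long as a random walk would.

\begin{lemma}\label{l:localtime}
There is an absolute constant $\kappa\in(0,\frac12]$ with the following property. Let $1/D\le u\le\kappa$ and $0\le s\le\tau-u$, and put $J=\kappa\sqrt{Du}$. Suppose that $|h_s(x)|\le J$ and
\begin{equation}\label{e:typical}
\PP[\cA(x)\mid\cF_s]\ge\tfrac12,\qquad\EE\Bigl[\int_s^{s+u}|\Sigma_r(x)|\,dr\Bigm|\cF_s\Bigr]\le J.
\end{equation}
Then for every $a\equiv D\pmod2$ with $|a|\le J$,
\[
\EE\Bigl[\int_s^{s+u}\one\{h_r(x)=a\}\,dr\Bigm|\cF_s\Bigr]\ge\frac JD.
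\]
\end{lemma}
\begin{proof}
We omit $x$, and all expectations are conditional on $\cF_s$. Let $Y=M_{s+u}-M_s$. On $\cA(x)$ the neighbours of $x$ always have total flip rate at least $\alpha D$, so $\EE Y^2\ge2\alpha Du$. Lemma~\ref{l:Freedman} gives $\EE Y^4=O((Du)^2)$. By H\"older's inequality, $\EE|Y|\ge c_0\sqrt{Du}$ for an absolute constant $c_0\in(0,1]$.

Let $I=\EE\int_s^{s+u}|\Sigma_r-h_r|\,dr$. For $r\in[s,s+u]$ we have $\EE|h_r|\le J+2\sqrt{Du}+I$. So $I\le J+u(3\sqrt{Du}+I)$, which gives $I\le8J$. Therefore
\[
\EE|h_{s+u}-a|\ge\EE|Y|-|h_s-a|-I\ge c_0\sqrt{Du}-10J.
\]
On the other hand, $|h_r-a|$ has drift $\sgn(h_r-a)(\Sigma_r-h_r)$ when $h_r\ne a$, and drift at most $2D$ when $h_r=a$. Hence
\[
\EE|h_{s+u}-a|\le10J+2D\,\EE\int_s^{s+u}\one\{h_r=a\}\,dr.
\]
The lemma follows with $\kappa=c_0/22$.
\end{proof}

For the rest of the section put
\[
u:=D^{-1/2},\qquad J:=\kappa D^{1/4},\qquad\varphi(s):=\PP[-J\le h_s(x)\le0].
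\]
The next lemma shows that disagreements grow by a constant factor in time $u$, provided that enough fields are near zero.

\begin{lemma}\label{l:growth}
For every $b>0$ there is a $c_b=c_b(K)>0$ such that, if $0\le s\le\tau-u$ and $\varphi(s)-\psi(s)\ge bD^{-1/4}$, then
\[
\int_s^{s+u}\psi(r)\,dr\ge c_b\,m(s)-e^{-c_b\sqrt D}.
\]
\end{lemma}
\begin{proof}
Call $x$ \emph{primed} if $-J\le h_s(x)\le h'_s(x)\le0$, and let $j(x)=|N(x)\cap\cD_s|$. Suppose that $x$ is primed, that $j=j(x)\ge1$, and that \eqref{e:typical} holds. Note that $j\le J/2$. With conditional probability at least $1-4u$, at least $\lceil j/2\rceil$ vertices of $N(x)\cap\cD_s$ receive no mark during $(s,s+u]$. In that case $h'_r(x)>0$ whenever $h_r(x)$ takes one of the $\lceil j/2\rceil$ largest non-positive values of its parity. All these values lie in $[-J,0]$. By Lemma~\ref{l:localtime},
\[
\EE\Bigl[\int_s^{s+u}\one\{h_r(x)\le0<h'_r(x)\}\,dr\Bigm|\cF_s\Bigr]\ge\frac{jJ}{2D}-4u^2\ge\frac{jJ}{3D}.
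\]

By Lemma~\ref{l:regular}, $|\Sigma_r(x)|$ exceeds $J/(2u)=\kappa D^{3/4}/2$ with probability at most $e^{-c\sqrt D}$. It never exceeds $D$. So Markov's inequality shows that \eqref{e:typical} fails with probability at most $e^{-c\sqrt D}$. Therefore
\[
\int_s^{s+u}\psi(r)\,dr\ge\frac J{3D}\,\EE[j(x)\one\{x\text{ is primed}\}]-e^{-c\sqrt D}.
\]
By transitivity and double counting, the expectation equals $\EE[\one\{y\in\cD_s\}R(y)]$, where $R(y)$ is the number of primed neighbours of $y$. Now $R(y)\ge F_s(y,-J)-F'_s(y,1)$, and the right-hand side has mean $D(\varphi(s)-\psi(s))\ge bD^{3/4}$. By Lemma~\ref{l:regular}, $R(y)\ge bD^{3/4}/2$ except with probability $Ce^{-cb^2\sqrt D}$. So the expectation is at least $\frac b2D^{3/4}(m(s)-Ce^{-cb^2\sqrt D})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{t:onset}]
Fix a small $t\le\min\{\tau,\kappa\}$. The constants below do not depend on $t$. We first apply Lemma~\ref{l:localtime} to the whole interval $[0,t]$. By the central limit theorem, $|h_0(x)|\le\kappa\sqrt{Dt}$ with probability at least $c\sqrt t$. Since $\EE\Sigma_r(x)^2\le CD$, condition \eqref{e:typical} for this interval fails with probability at most $2e^{-cD}+Ct$. If $t_*$ is small enough and $t\le t_*$, it follows that $\int_0^t\PP[h_r(x)=a]\,dr\ge ct/\sqrt D$ for each $a\in[-J,0]$ of the right parity. Hence, for some $b=b(K)>0$,
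\[
\int_0^t\varphi(r)\,dr\ge3btD^{-1/4}.
\]
Lemma~\ref{l:static} gives $\varphi\le CD^{-1/4}$. So $\varphi\ge2bD^{-1/4}$ on a subset of $[0,t]$ of measure at least $ct$.

By \eqref{e:ode}, the function $\tilde m(s):=e^sm(s)$ has derivative at least $\psi/2\ge0$. Suppose for a contradiction that $\tilde m(t)<D^{-1/3}$. Then $\int_0^t\psi\le2D^{-1/3}$, so $\psi>bD^{-1/4}$ only on a set of measure $o(1)$. We can therefore find at least $ct\sqrt D$ disjoint intervals $(s,s+u)\subseteq[0,t]$ to which Lemma~\ref{l:growth} applies. If $\eps\ge e^{-c_b\sqrt D/2}$, then $\tilde m$ grows by a factor of at least $1+c_b/4$ on each of them, and so $\tilde m(t)\ge\eps e^{ct\sqrt D}$. This is a contradiction when $\eps\ge e^{-c't\sqrt D}$ and $c'$ is small enough.

Thus $\tilde m(r)\ge D^{-1/3}$ for all $r\ge t$, and $\EE h'_r(x)=2Dm(r)\ge D^{2/3}$ for $r\in[t,\tau]$. By \eqref{e:variance} and Chebyshev's inequality,
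\begin{equation}\label{e:ordered}
\PP[h'_r(x)\le0]\le CD^{-1/3}\qquad\text{for all }r\in[t,\tau].
\end{equation}
Taking $r=t$ completes the proof.
\end{proof}

\section{Proof of the 0-statement of Theorem~\ref{t:onset}}\label{s:zero}

We keep $\sigma,\sigma',\cD_t,m$ and $\theta$ from the previous section. A vertex $y\notin\cD_s$ joins the disagreement set at rate $\frac12(\sgn h'_s(y)-\sgn h_s(y))$, so its expected rate of joining is at most $\theta(s)$. The following renewal inequality limits the growth of $\theta$.

\begin{lemma}\label{l:renewal}
There is a $C_0=C_0(K)\ge1$ with the following property. Let $0<u\le D^{-1/2}$ and $0<t\le\tau$, and put $t^-=\max\{t-u,0\}$. If $m\le D^{-2}$ on $[0,t]$, then
\[
\theta(t)\le C_0D^{1/4}\Bigl(\frac{m(t^-)}{\sqrt{t-t^-}}+\int_{t^-}^t\frac{\theta(s)}{\sqrt{t-s}}\,ds\Bigr)+e^{-c\sqrt D}.
\]
\end{lemma}
\begin{proof}
Let $L=D^{1/4}$, and let $\cT(x,y)$ be the event that $-2\le H_t(x,y)\le0$. By \eqref{e:hybrid} with $a=\pm\frac12$, and averaging over $x$,
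\begin{equation}\label{e:thetaties}
\theta(t)\le\max_{y\in V}\sum_{x\sim y}\PP[\{y\in\cD_t\}\cap\cT(x,y)].
\end{equation}
Fix $y$, and let $\ell_s(x)$ be the distance from $0$ to the interval $[h_s(x),h'_s(x)]$. We discard two unlikely events.

First, for an integer $\ell\ge L$, the number of $x\sim y$ with $\ell_s(x)\le\ell$ is $F'_s(y,-\ell)-F_s(y,\ell+1)$. Since $\PP[h_s(x)\ne h'_s(x)]\le Dm(s)\le1/D$, Lemma~\ref{l:static} bounds its mean by $C\ell\sqrt D$. By Lemma~\ref{l:regular}, at each fixed $s\le t$ we have
\begin{equation}\label{e:fewnear}
|\{x\sim y:\ell_s(x)\le\ell\}|\le C\ell\sqrt D\qquad\text{for all }\ell\ge L,
\end{equation}
except with probability $e^{-c\sqrt D}$. These counts change only at marks in $B(y,2)$. Such marks arrive at rate at most $4D^2$, and each changes every $\ell_s(x)$ by at most $2$. A union bound over them shows, after adjusting constants, that \eqref{e:fewnear} holds for all $s\in[t^-,t]$ at once, except with probability $e^{-c\sqrt D}$.

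Second, let $\cB$ be the event that for some $x\sim y$ one of the following happens: $\cA(x)$ fails for $\sigma$; more than $\alpha D/2$ neighbours of $x$ have an extra seed; or $\int_{t^-}^t(|\Sigma_r(x)|+|\Sigma'_r(x)|)\,dr>L$. Since $\eps\le D^{-2}$ and $|\EE\Sigma'_r(x)|\le2$, Lemma~\ref{l:regular} and Markov's inequality give $\PP[\cB]\le e^{-c\sqrt D}$. By Doob's maximal inequality,
\begin{equation}\label{e:Bunlikely}
\PP[\cB\mid\cF_s]\le D^{-2}
\end{equation}
for all $s$, except with probability $e^{-c\sqrt D}$.

Suppose that \eqref{e:fewnear} and \eqref{e:Bunlikely} hold at a time $s\in[t^-,t)$, and condition on $\cF_s$. If $h_s(x)\ge8L$, then $H_t(x,y)\le0$ forces $h_t(x)\le0$. Outside $\cB$, this requires the stochastic integral in \eqref{e:field} to be at most $-\ell_s(x)/4$. In the same way, if $h'_s(x)\le-8L$, then outside $\cB$ the event $H_t(x,y)\ge-2$ requires the integral for $h'$ to be at least $\ell_s(x)/4$. These integrals have quadratic variation at most $4L^2$. So Lemma~\ref{l:Freedman} shows that, for all $x\sim y$ and $a\in[-2,0]$,
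\[
\PP[H_t(x,y)\le a\mid\cF_s]\,\PP[H_t(x,y)>a\mid\cF_s]\le Ce^{-c\ell_s(x)/L}+D^{-2}.
\]
Outside $\cB$, at each time $r\in(s,t)$ at least $\alpha D/2$ neighbours of $x$ have no mark in $[-1,\tau]$ and have positive field in both processes. Adding an up-mark at one of them at time $r$ increases $H_t(x,y)$. Apply Lemma~\ref{l:LO}, with $\Lambda$ the set of possible up-marks in $N(x)\times(s,t)$, and sum using \eqref{e:fewnear}. This gives
\begin{equation}\label{e:tiesum}
\sum_{x\sim y}\PP[\cT(x,y)\mid\cF_s]\le\sum_{x\sim y}\Bigl(C\,\frac{e^{-c\ell_s(x)/L}+D^{-1}}{\sqrt{D(t-s)}}+D^{-2}\Bigr)\le\frac{C_0L}{\sqrt{t-s}}.
\end{equation}

If $y\in\cD_t$, then either $y\in\cD_{t^-}$ or $y$ joins the disagreement set at some time $s\in(t^-,t)$. By the strong Markov property we may apply \eqref{e:tiesum} at $t^-$ and at each such $s$. Substituted in \eqref{e:thetaties}, this gives the two main terms of the lemma. On the discarded events we bound the left-hand side of \eqref{e:tiesum} by $D$. The number of marks at $y$ has bounded second moment, so by the Cauchy--Schwarz inequality these events contribute at most $e^{-c\sqrt D}$.
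\end{proof}

\begin{proof}[Proof of the $0$-statement of Theorem~\ref{t:onset}]
Let $\Theta(s)=\eps+\int_0^s\theta$, so that $m\le\Theta$ by \eqref{e:ode}. Let $t'$ be the largest time in $[0,t]$ with $\Theta(t')\le D^{-2}$, and take $u=(8C_0)^{-2}D^{-1/2}$. Let $a$ be a multiple of $u$ and let $a\le b\le\min\{a+u,t'\}$. Integrating Lemma~\ref{l:renewal} over $[a,b]$ gives
\[
\Theta(b)-\Theta(a)\le\tfrac14\Theta(a)+\tfrac14\Theta(b)+e^{-c\sqrt D}.
\]
So $\Theta+2e^{-c\sqrt D}$ at most doubles on $[a,b]$, and
\[
\Theta(t')\le2^{1+t/u}\bigl(\eps+2e^{-c\sqrt D}\bigr).
\]
If $t_*$ is small, $C$ is large and $\eps\le e^{-Ct\sqrt D}$, then the right-hand side is less than $D^{-2}$. Hence $t'=t$, and $\PP[h'_t(x)\ne h_t(x)]\le Dm(t)\le1/D$. Finally, $\PP[h_t(x)>0]\to\frac12$ by symmetry and Lemma~\ref{l:static}.
\end{proof}

\section{Concentration of the local fields}\label{s:regular}

In this section we prove Lemma~\ref{l:regular}. Fix $p\in[\frac12,\frac35]$, and let $\tau\le\frac1{100}$ be a small constant. None of the other constants in this section depends on $\tau$, so $\tau$ may be chosen last.

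We need a version of $\cA(x)$ for pinned processes. For $W\subseteq V$ and $t\le\tau$, let $\cA(W,x,t)$ be the following event:
\begin{quote}
for every $s\in(0,t]$, at least $\alpha D$ vertices $w\in N(x)\setminus W$ have no mark in $[-1,t]$ and satisfy $h^W_s(w)>0$.
\end{quote}
It holds trivially if $t\le0$. It shrinks as $t$ grows, and it depends only on the marks outside $W$ up to time $t$. Let $\beta(t,n)$ be the largest probability that it fails, over all $x$ and all $|W|\le n$. Set
\[
u_k:=\begin{cases}0&\text{if }k\le\log D,\\ \sqrt{\tau k/D}&\text{if }k>\log D,\end{cases}
\qquad
\eta(r,n):=\sum_{k\ge2}\frac{(2\tau)^{k-1}}{(k-1)!}\,D^{k+1}\,k\,\beta(r-u_k,n+k+1).
\]
The function $\eta$ will be our error term. It is non-decreasing in both arguments, and $\eta(0,n)=0$. For $r\le\tau$, the terms with $k>\tau D$ vanish.

\subsection{The effect of one vertex}

Fix $r\in[0,\tau]$, $a\in\mathbb R$ and $y\in V$. Let $\sigma$ be the process in which a set $U$ is pinned from time $0$ to arbitrary fixed values, where $|U|\le n\le3\tau D$. Given $v\notin U$ and $s\in[0,r]$, let $\sigma^-\le\sigma^+$ agree with $\sigma$ before time $s$, and have $v$ pinned to $-1$ and to $+1$ respectively from time $s$ on. Let $I_s(v,w)$ be the event that $h^-_r(w)<a\le h^+_r(w)$.

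\begin{lemma}\label{l:response}
There are numbers $g(v)\ge0$ and random variables $Z_v\ge0$, with
\[
\max_{v\ne y}g(v)\le C_3,\qquad\sum_vg(v)^2\le C_3^2D,\qquad\sum_v\EE Z_v\le\eta(r,n),
\]
such that the following hold for all $v\notin U$.
\begin{enumerate}[$(i)$]
\item For all $s\in[0,r]$, $\displaystyle\sum_{w\in N(y)\setminus N(v)}\PP[I_s(v,w)\mid\cF_s]\le g(v)+\EE[Z_v\mid\cF_s]$.
\item If $\eta(r,n)\le1$, then $\sum_{w\sim y}\PP[I_0(v,w)]$ is at most $C_4$ when $v\ne y$, and at most $C_4\sqrt D$ when $v=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $I_s(v,w)$ holds. By \eqref{e:hybrid} there is a neighbour $z$ of $w$ at which $\sigma^-_r$ and $\sigma^+_r$ disagree, with $a-2\le H_r(w,z)<a$. If $z\ne v$, then the disagreement at $z$ was created by a mark at a time in $(s,r)$. Just before this mark we had $h^-(z)<-\zeta<h^+(z)$, so we may apply \eqref{e:hybrid} again. Continuing until we reach $v$, we obtain a walk $\gamma=(v=x_0,x_1,\dots,x_k=w)$ and times $s=s_0<s_1<\dots<s_k=r$ with the following properties. There is a mark at $(x_i,s_i)$ for $1\le i<k$, and the events
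\[
\cT_i:=\{-2\le H_{s_i-}(x_i,x_{i-1})\le0\}\quad(1\le i<k),\qquad\cT_k:=\{a-2\le H_r(x_k,x_{k-1})<a\}
\]
all hold. By parity, each of these events allows at most two values of the hybrid field.

Fix a walk $\gamma$ with $k\ge2$. By the Mecke equation, its contribution to $\PP[I_s(v,w)\mid\cF_s]$ is at most
\begin{equation}\label{e:mecke}
2^{k-1}\int_{s<s_1<\dots<s_{k-1}<r}\PP^*[\cT_1\cap\dots\cap\cT_k\mid\cF_s]\,ds_1\cdots ds_{k-1}.
\end{equation}
Here $\PP^*$ indicates that marks of uniformly random type and coin have been inserted at the points $(x_i,s_i)$ with $1\le i<k$. Let
\[
W=U\cup\{x_0,\dots,x_k\},\qquad\cA_\gamma=\bigcap_{i=1}^k\cA(W,x_i,r-u_k).
\]
The inserted marks do not affect $\cA_\gamma$, and $\sigma^\pm\ge\sigma^W$ at all times.

Suppose that $\cA(W,x_i,s_i)$ holds. For each $s'\in(s_{i-1},s_i)$ there are then at least $\alpha D$ unpinned neighbours $z$ of $x_i$ which have no mark up to time $s_i$ and have $h^\pm_{s'}(z)>0$. Adding an up-mark at $(z,s')$ changes $\sigma^\pm_{s_i-}(z)$ from $-1$ to $+1$ and lowers no spin. It therefore increases the hybrid field in $\cT_i$. By Lemma~\ref{l:LO}, conditionally on all marks up to and including time $s_{i-1}$, the event $\cT_i\cap\cA(W,x_i,s_i)$ has probability at most
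\[
\frac1{\alpha\sqrt{D(s_i-s_{i-1})}}.
\]
This event is determined by time $s_i$. So by successive conditioning, $\PP^*[\cA_\gamma\cap\bigcap_i\cT_i\mid\cF_s]$ is at most the product of these bounds over all $i\ge1$ with $s_i\le r-u_k$.

We now integrate this product. Put $\varrho=\sqrt{\tau/(kD)}$. We use the inequality $k^j/\Gamma(j+1)\le e^k$, valid for real $j\ge0$. If $k\le\log D$, then all $k$ factors are present, and the integral is the Dirichlet integral
\[
(\alpha^2D)^{-k/2}\,\frac{\pi^{k/2}}{\Gamma(k/2)}\,(r-s)^{k/2-1}\le\tau^{-1}(C\varrho)^k.
\]
If $k>\log D$, we split according to the number $j$ of the times $s_1,\dots,s_{k-1}$ that are at most $r-u_k$. Since $u_k=k\varrho$, the integral is at most
\[
\sum_{j=0}^{k-1}\frac{(\pi\tau/(\alpha^2D))^{j/2}}{\Gamma(j/2+1)}\cdot\frac{u_k^{k-1-j}}{(k-1-j)!}\le C^k\varrho^{k-1}\le\tau^{-1}(eC\varrho)^k,
\]
where the last step uses $kD\le e^{2k}$. In both cases \eqref{e:mecke} is at most
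\[
\omega_k+\frac{(2\tau)^{k-1}}{(k-1)!}\,\PP[\cA_\gamma^c\mid\cF_s],\qquad\text{where }\omega_k:=\frac1\tau\Bigl(\frac{C_2\tau}{kD}\Bigr)^{k/2}
\]
and $C_2$ is an absolute constant. Define
\[
g(v)=\sum_{k\ge2}\omega_kA^{k+1}(v,y),\qquad Z_v=\sum_{k\ge2}\frac{(2\tau)^{k-1}}{(k-1)!}\sum_\gamma\one_{\cA_\gamma^c},
\]
where $\gamma$ runs over the walks of length $k$ from $v$ to $N(y)$. If $w\notin N(v)$ then $k\ge2$, so $(i)$ holds. As $v$ varies there are $D^{k+1}$ such walks, which gives $\sum_v\EE Z_v\le\eta(r,n)$. If $C_1C_2\tau\le\frac14$, then
\[
\sum_{k\ge2}\omega_k(C_1kD)^{k/2}=\frac1\tau\sum_{k\ge2}(C_1C_2\tau)^{k/2}\le2C_1C_2=:C_3.
\]
The two bounds on $g$ now follow from \eqref{e:walknorms}.

For $(ii)$, the walks with $k\ge2$ contribute at most $g(v)+1$, and $g(y)\le C_3\sqrt D$. Each walk with $k=1$ contributes at most $C/\sqrt D$, by Lemma~\ref{l:static}. There are at most $2K$ of these when $v\ne y$, and $D$ when $v=y$.
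\end{proof}

\subsection{Concentration when the centre is pinned}

We keep the notation of the previous subsection.

\begin{lemma}\label{l:conc}
Suppose that $y\in U$. For each $w\sim y$ let $Y_w\in\{0,1\}$ be determined by the marks at $w$ in $[-1,\tau]$. Put $X_w=Y_w\one\{h_r(w)\ge a\}$ and $X=\sum_{w\sim y}X_w$. Then for all $\xi\ge0$,
\[
\PP[|X-\EE X|\ge\xi]\le3e^{-c_2\xi^2/D}+\eta(r,n).
\]
\end{lemma}
\begin{proof}
We may assume that $\xi\le D$ and $\eta(r,n)\le1$. For $s\in[-1,\tau]$ let $M^w_s=\EE[X_w\mid\cF_s]$. Let $\Delta^w_z$ be the jump \eqref{e:jump} that a mark $z$ would cause in $M^w$, and put $S_z=\sum_{w\sim y}|\Delta^w_z|$. Stop all processes at the first time that $\sum_v\EE[Z_v\mid\cF_s]>1$. By Doob's inequality this ever happens with probability at most $\eta(r,n)$.

Consider a mark $z$ at $(v,s)$, no later than the stopping time. If $v\in U$ or $s>r$, then it can affect only $Y_v$. Otherwise $v\ne y$, and the processes with and without $z$ both lie between $\sigma^-$ and $\sigma^+$, where $v$ is pinned from time $\max\{s,0\}$. So in all cases Lemma~\ref{l:response}$(i)$ gives
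\[
S_z\le\sum_{w\in R_z}|\Delta^w_z|+\bigl(g(v)+\EE[Z_v\mid\cF_{s-}]\bigr)\one\{v\ne y\},
\]
for some set $R_z\subseteq N(y)\cap B(v,1)$ of size at most $2K+1$. In particular $S_z\le C$. Let $Q_s$ be the integral of $S_z^2$ against the intensity of marks up to time $s$. The total intensity at each vertex is at most $1$, so squaring the last display gives
\begin{equation}\label{e:Q}
Q_s\le C_5\Bigl(\sum_{w\sim y}\langle M^w\rangle_s+D\Bigr).
\end{equation}

To bound the right-hand side, consider the martingale
\[
N_s=\sum_{w\sim y}\bigl((M^w_s)^2-(M^w_{-1})^2-\langle M^w\rangle_s\bigr).
\]
Since $0\le M^w\le1$, its jumps are at most $2S_z$ in size, so $\langle N\rangle\le4Q$. For the same reason $\sum_w\langle M^w\rangle_s\le D-N_s$. If the continuous process $Q$ ever reaches $3C_5D$, then by \eqref{e:Q} at that moment $N\le-D$ and $\langle N\rangle\le12C_5D$. By Lemma~\ref{l:Freedman} this has probability at most $e^{-cD}$. Otherwise the martingale $\sum_wM^w$, which has bounded jumps, has quadratic variation at most $3C_5D$. A second application of Lemma~\ref{l:Freedman} completes the proof.
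\end{proof}

\subsection{Proof of Lemma~\ref{l:regular}}

Let $c_1=\frac12\min\{c_2\alpha^2,1\}$, and assume that $\tau\le c_1/4$. We will prove that
\begin{equation}\label{e:beta}
\beta\bigl(t,(2\tau-t)D\bigr)\le e^{-c_1D+2Dt}\qquad\text{for all }t\in[0,\tau].
\end{equation}
The delays $u_k$ were introduced to make the following estimate true.

\begin{lemma}\label{l:eta}
Let $r\le\tau$, and suppose that \eqref{e:beta} holds for all $t\in[0,r]$. If $n\le(2\tau-r)D-\log D-1$, then $\eta(r,n)\le D^{4+\log D}e^{-c_1D+2Dr}$.
\end{lemma}
\begin{proof}
If $\log D<k\le\tau D$, then $k\le Du_k$. So for every $k\le\tau D$ we have $n+k+1\le(2\tau-r+u_k)D$, and \eqref{e:beta} bounds the $k$-th term of $\eta(r,n)$ by
\[
D^3(2e\tau D/k)^k\,e^{-2Du_k}\,e^{-c_1D+2Dr}.
\]
For $k\le\log D$ we have $(2e\tau D/k)^k\le D^{\log D}$. For larger $k$, put $b=\sqrt{\tau D/k}\ge1$. Then $(2e\tau D/k)^ke^{-2Du_k}=(2eb^2e^{-2b})^k\le1$. There are at most $D$ terms.
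\end{proof}

\begin{proof}[Proof of \eqref{e:beta}]
Let $\delta=D^{-2/3}$. We use induction on $\lceil t/\delta\rceil$, the case $t=0$ being trivial. Let $t>0$, and put $n=(2\tau-t)D$ and $t^-=\max\{t-\delta,0\}$. Then
\begin{equation}\label{e:etasmall}
\eta(t^-,n+1)\le\exp(-c_1D+2Dt-D^{1/3})\le1.
\end{equation}
This follows from Lemma~\ref{l:eta} if $t^-=t-\delta$, and is trivial if $t^-=0$.

Fix $x\in V$, a set $W$ with $|W|\le n$, and a time $r\in[0,t^-]$. Put $a=\sqrt{\tau D}$ and $U=W\cup\{x\}$. Let $Y_w$ be the indicator that $w\notin W$ and $w$ has no mark in $[-1,\tau]$, and let
\[
X=\sum_{w\sim x}Y_w\one\{h^U_r(w)\ge a\}.
\]
We claim that $\EE X\ge3\alpha D$.

Consider first the unpinned process $\sigma$. By symmetry and monotonicity in $p$ we have $\PP[h_r(w)\ge0]\ge\frac12$, so Lemma~\ref{l:static} gives $\PP[h_r(w)\ge2a]\ge\frac12-C\sqrt\tau$. A mark at $(z,s)$ creates a disagreement between $\sigma$ and $\sigma^{\{w\}}$ only if $h^{\{w\}}_{s-}(z)<-\zeta<h_{s-}(z)$. Apply Lemma~\ref{l:response}$(ii)$ at time $s$ and level $-\zeta$, with no pinned set and with $v=y=w$. It shows that such marks arrive on $N(w)$ at expected rate at most $2C_4\sqrt D$. Hence
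\[
\EE\bigl[h_r(w)-h^{\{w\}}_r(w)\bigr]\le4C_4\tau\sqrt D.
\]
By Markov's inequality, $\PP[h^{\{w\}}_r(w)\ge a]\ge\frac12-C\sqrt\tau\ge0.4$ when $\tau$ is small. The process $\sigma^{\{w\}}$ is independent of $Y_w$, and it equals $\sigma$ up to time $\tau$ when $Y_w=1$. So
\[
\EE\sum_{w\sim x}Y_w\one\{h_r(w)\ge a\}\ge(1-2\tau)D\cdot0.39\cdot0.4\ge0.15D.
\]
Now pin the vertices of $U$ one at a time. By Lemma~\ref{l:response}$(ii)$ with $y=x$, this lowers the expectation by at most $C_4(2\tau D+\sqrt D)$ in total. For small $\tau$ we get $\EE X\ge0.12D=3\alpha D$, as claimed.

By Lemma~\ref{l:conc}, $X\ge2\alpha D$ except with probability $3e^{-2c_1D}+\eta(t^-,n+1)$. If a vertex $w$ counted by $X$ has $h^U_s(w)\le0$ for some $s\in[r,r+\delta]$, then $N(w)\setminus\{x\}$ receives at least $a/2$ marks in this interval. If this happens for $\alpha D$ vertices $w$, then by the bound on common neighbours $B(x,2)$ receives at least $\alpha Da/(4K)$ marks. This number has order $D^{3/2}$, while the number of marks is Poisson with mean at most $4D^{4/3}$. So this has probability at most $e^{-D}$. Since $h^W\ge h^U$, outside these two exceptional events the condition defining $\cA(W,x,t)$ holds for all $s\in[r,r+\delta]$.

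The interval $(0,t]$ is covered by at most $D$ intervals $[r,r+\delta]$ with $r\in[0,t^-]$. Therefore, by \eqref{e:etasmall},
\[
\beta(t,n)\le D\bigl(3e^{-2c_1D}+e^{-D}+\eta(t^-,n+1)\bigr)\le e^{-c_1D+2Dt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:regular}]
Part $(i)$ follows from \eqref{e:beta} with $t=\tau$. For $(ii)$, Lemma~\ref{l:eta} gives $\eta(\tau,1)\le e^{-c_1D/3}$. Let $F^-\le F_t(x,a)\le F^+$ be the counts obtained when $x$ is pinned to $-1$ and to $+1$. Lemma~\ref{l:response}$(ii)$ gives $\EE F^+-\EE F^-\le C_4\sqrt D$, and Lemma~\ref{l:conc} applies to both $F^-$ and $F^+$. This proves $(ii)$ for $2C_4\sqrt D\le\xi\le D$. For other values of $\xi$ it is trivial once $C$ is large enough.
\end{proof}

\section{From order to consensus}\label{s:consensus}

\subsection{Proof of Theorem~\ref{t:consensus}}

As in \cite{Morris}, we show that the exceptional vertices have a small bootstrap closure, which then erodes. In place of the modified bootstrap process of \cite{BBM} we use a potential function, which does both jobs at once.

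\begin{lemma}\label{l:potential}
Let $\rho$ be an integer with $1\le\rho\le2^{-20}D/K$. Let $E\subseteq V$ be a random set such that $\PP[X\subseteq E]\le2^{-14\rho|X|}$ whenever the vertices of $X$ are at pairwise distance greater than $\rho$. Then with probability at least $1-|V|2^{-2^\rho}$ there is a function $f\colon V\to[0,2^{12\rho}]$ with $f\ge\one_E$ and $16Pf\le f+1$.
\end{lemma}
\begin{proof}
Let $f=\sum_{0\le k<3\rho}16^kP^k\one_E$. Then $16Pf\le f+2^{12\rho}P^{3\rho}\one_E$. So it suffices to show, for each $x$, that the measure $\pi=P^{3\rho}(x,\cdot)$ satisfies $\pi(E)\le2^{-12\rho}$ except with probability $2^{-2^\rho}$.

By \eqref{e:walk}, every ball of radius $\rho$ has $\pi$-measure at most $(32K\rho/D)^\rho\le2^{-15\rho}$. Take $n=2^\rho$ independent samples from $\pi$, and call a sample \emph{new} if it is at distance greater than $\rho$ from all earlier ones. Given the earlier samples, each fails to be new with probability at most $n2^{-15\rho}=2^{-14\rho}$. Applying the hypothesis to the set of new samples gives $\EE[\pi(E)^n]\le(2\cdot2^{-14\rho})^n$. Markov's inequality completes the proof.
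\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:consensus}]
We may assume that $p\le\frac35$, and we now write $\sigma$ for the biased process. Let $t_1\le\min\{t_*,\tau\}$ be a small constant, chosen below. Take the constant $c$ in the theorem so small that \eqref{e:ordered} holds with $t=t_1/10$. We define two exceptional sets.

Let $W_s(x)$ be the number of $w\sim x$ with $h_s(w)\le0$. By \eqref{e:ordered} and Lemma~\ref{l:regular}, $\PP[W_s(x)>D/20]\le e^{-c_3D}$ for $s\in[t_1/10,t_1]$, where $c_3$ does not depend on $t_1$. Call $x$ \emph{slow} if
\[
\int_{t_1/10}^{t_1}W_s(x)\,ds>Dt_1/10.
\]
In that case $W_s(x)>D/20$ for a set of times of measure at least $t_1/20$. So $x$ is slow with probability at most $20e^{-c_3D}$. Put $\gamma=\min\{2^{-21}/K,c_3/40\}$ and $\rho_1=2\lfloor\gamma D\rfloor$. Let $E_1$ consist of the slow vertices, together with those $x$ for which there is a chain of length $\rho_1/2-1$ from a vertex of $B(x,2)$ in $(0,t_1]$. The event $x\in E_1$ is determined by the marks in $B(x,\rho_1/2)$. By \eqref{e:chain} we can choose $t_1$ so small that it has probability at most $2^{-14\rho_1}$. Thus Lemma~\ref{l:potential} applies to $E_1$ and $\rho_1$.

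Let $\mu=t_1/5$. Let $E_2$ consist of those $x$ for which $h_0(x)<-\mu D$, or
\[
\sup_{s\in[i,i+1]}|M_s(x)-M_i(x)|>\mu D/6\qquad\text{for some integer }0\le i\le T.
\]
Suppose that $X\subseteq E_2$ and that the vertices of $X$ are at pairwise distance at least $3$. Then their initial fields are independent, and their martingales have no common jumps. For each $x\in X$ choose a reason for its membership: either the initial field, or an index $i$ and a sign. There are at most $2T+3$ choices for each $x$. Use Hoeffding's inequality for the initial fields. For the remaining vertices, stop each signed increment when it first exceeds $\mu D/6$ or at the end of its interval, and apply Lemma~\ref{l:Freedman} to the sum, conditionally on $\cF_0$. This gives
\[
\PP[X\subseteq E_2]\le\bigl((2T+3)e^{-\mu^2D/400}\bigr)^{|X|}.
\]
If $T\le e^{cD}$ and $c$ is small, then Lemma~\ref{l:potential} applies to $E_2$ and some $\rho_2\ge c_4D$, where $c_4>0$ depends only on $K$ and $t_1$.

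Suppose that the functions given by Lemma~\ref{l:potential} exist for both sets, and let $f$ be their sum. Then $0\le f<2^D$ and $16Pf\le f+2$. Put $V_j=\{x:f(x)<2^j\}$, so that $V_0$ is disjoint from $E_1\cup E_2$ and $V_D=V$. By Markov's inequality, each vertex of $V_0$ has at most $D/4$ neighbours outside $V_0$. Likewise, for $j\ge1$, each vertex of $V_j$ has at most $D/4$ neighbours outside $V_{j-1}$.

We claim that $h_t(x)>0$ for all $x\in V_0$ and $t\in[t_1,T]$. If not, consider the first time $t$ at which this fails, say at $x$. We have $\Sigma_s(x)\ge D-2W_s(x)$ and $x$ is not slow, so
\[
\int_0^{t_1}e^{-(t_1-s)}\Sigma_s(x)\,ds\ge\tfrac35Dt_1-Dt_1^2\ge\tfrac12Dt_1.
\]
For $s\in[t_1,t)$ all neighbours of $x$ in $V_0$ have positive field, so $\Sigma_s(x)\ge D/2$. Hence $\int_0^te^{-(t-s)}\Sigma_s(x)\,ds\ge Dt_1/2$. Since $x\notin E_2$, integration by parts on each unit interval gives $|\int_0^te^{-(t-s)}dM_s(x)|\le\mu D$. Now \eqref{e:field} gives $h_t(x)\ge Dt_1/2-2\mu D>0$, a contradiction.

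Finally, divide $[t_1,T]$ into $D+1$ intervals of equal length $\ell$, and suppose that every vertex has an up-mark in each of them. By induction on $j$, the vertices of $V_j$ have positive field throughout $[t_1+j\ell,T]$, and hence positive spin throughout $[t_1+(j+1)\ell,T]$. So $\sigma_T\equiv+1$. The total probability of failure is at most
\[
|V|\bigl((D+1)e^{-\ell}+2^{-2^{\rho_1}}+2^{-2^{\rho_2}}\bigr).
\]
This is at most $|V|e^{-T/(2D)}$ when $D^2\le T\le e^{cD}$ and $c$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lattice}}\label{s:lattice}

We use a version of the multi-scale argument of Fontes, Schonmann and Sidoravicius \cite{FSS}. We include the details because we need the dependence on $d$. The first ingredient is a crude form of their erosion estimate.

\begin{lemma}\label{l:erosion}
Let $d\ge2$, and run the dynamics in a box in $\ZZ^d$ with at most $n$ sites on each side, with all spins outside equal to $+1$. From any initial state, the expected time until all spins are positive is at most $4n^{d+2}$.
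\end{lemma}
\begin{proof}
Order the lines of the box in direction $e_1$ lexicographically. Once an initial segment of these lines is positive it stays so, because each of its sites has at most $d-1$ neighbours in later lines. A site $x$ of the next line then has field at least $\sigma(x-e_1)+\sigma(x+e_1)$. So this line dominates the voter model on a path with positive boundary spins. By duality, a site of that model is negative at time $s$ only if a simple random walk of rate one has not left the path by time $s$. This has probability at most $n^2/s$. Thus the line becomes positive within time $2n^3$ with probability at least $\frac12$, from any state, and so in expected time at most $4n^3$. There are at most $n^{d-1}$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Let $D=2d$, and let $p$ be as in Theorem~\ref{t:consensus} with $K=2$. Write $q(t)=\PP[\sigma_t(0)=-1]$ for the process on $\ZZ^d$. For $t\ge30d$, \eqref{e:chain} shows that a chain of length $\lceil t^2\rceil$ from a given site in $(0,t]$ has probability at most $e^{-t^2}$. Set
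\[
b=8(d+2),\qquad a=6db^2,\qquad N=4b^2,\qquad t_0=d^6.
\]
The torus of side $3t_0^2$ belongs to $\cG(2)$. Comparing $\ZZ^d$ with it, Theorem~\ref{t:consensus} gives
\[
q(t_0)\le(3d^{12})^de^{-d^5/4}+e^{-t_0^2}\le t_0^{-a}.
\]

We claim that if $t\ge t_0$ and $q(t)\le t^{-a}$, then $q(T)\le T^{-a}$ for all $T\in[t^b,t^{b^2}]$. Call a site $x$ \emph{bad} if $\sigma_t(x)=-1$ or there is a chain of length $\lceil t^2\rceil$ from $x$ in $(0,t]$. This event has probability at most $2t^{-a}$, and is determined by the marks within distance $t^2$ of $x$. So the probability that $\Lambda=[-T^2,T^2]^d$ contains $N$ bad sites at pairwise $\ell^\infty$-distance greater than $2t^2$ is at most
\[
\bigl((3T^2)^d\cdot2t^{-a}\bigr)^N\le t^{-aN/2}\le T^{-2a}.
\]
Otherwise the negative sites of $\sigma_t$ in $\Lambda$ are covered by at most $N$ cubes of side at most $5t^2$. Repeatedly replace two boxes at $\ell^\infty$-distance at most $2$ by the smallest box containing both. We end with boxes of side at most $6Nt^2\le t^3$, at pairwise distance at least $3$.

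Reset all spins outside $\Lambda$ to $+1$ at time $t$. This changes $\sigma_T(0)$ with probability at most $e^{-T^2}$. In the modified process a site outside the boxes has at most one neighbour in them, and so stays positive. By Lemma~\ref{l:erosion}, in each period of length $8t^{3(d+2)}\le\sqrt T/2$ a given box becomes positive with probability at least $\frac12$. Hence
\[
q(T)\le T^{-2a}+e^{-T^2}+2^{-\lfloor\sqrt T\rfloor}\le T^{-a},
\]
which proves the claim.

By induction, $q(T)\le T^{-a}$ for all $T\ge t_0^b$. The expected number of flips of the origin from $-1$ to $+1$ is at most $\int_0^\infty q(t)\,dt<\infty$. So the spin at the origin is eventually constant, and its final value is $+1$ because $q(t)\to0$.
\end{proof}

\section{Examples}\label{s:examples}

A Cartesian product of finite connected vertex-transitive graphs of degree at most $K$ lies in $\cG(K)$. Indeed, if $\dist(x,y)=\ell$, then $x$ and $y$ differ in at most $\ell$ coordinates, and changing any other coordinate of $y$ increases its distance from $x$. This covers hypercubes, Hamming graphs over a bounded alphabet, and tori of any side length.

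The middle layer graphs, odd graphs and folded hypercubes are vertex-transitive, and lie in $\cH(K)$ for some fixed $K$ by \cite[Section 8]{CEGK}. The permutahedron is the Cayley graph of a symmetric group with respect to the adjacent transpositions. It is bipartite, and a permutation with $\ell$ inversions has at most $\ell$ descents, so it lies in $\cG(1)$.

Theorem~\ref{t:onset} applies to all these graphs. Theorem~\ref{t:consensus} gives consensus with high probability whenever $\log\log|V(G)|=o(D)$, a condition that restricts only the size of the factors in a product.

\section{Discussion}\label{s:discussion}

Our arguments stop at a small constant time because they draw their randomness from vertices that have not yet updated. Heuristically, the bias grows at a rate proportional to the number of tied neighbours of a typical vertex, and this number falls as the system approaches a local minimum of the energy. To go beyond the exponent $\sqrt D$ one would have to show that this slowing down is gradual. The hypercube $Q_n$ is a natural test case. A bias of $o(2^{-n/2})$ cannot produce a positive consensus with high probability, since the initial state is then close in total variation to the unbiased one.

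\begin{question}
What is the least bias for which the dynamics on $Q_n$ reaches the positive consensus with high probability? Is it exponentially small in $n$?
\end{question}

Transitivity played no part in Section~\ref{s:regular}. We used it to reduce the growth of disagreements to a single function $m(t)$. Without it, different parts of the graph may order at different times.

\begin{question}
Does Theorem~\ref{t:consensus} hold for all regular graphs with bounded backwards expansion?
\end{question}

\end{document}
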